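\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}

\newcommand{\nn}{\nonumber}
\newcommand{\zb}{\bar z}
\newcommand{\vb}{\bar v}
\newcommand{\ns}{\slashed{\bar n}}
\newcommand{\es}{\slashed{\varepsilon}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\ps}{\slashed{p}}
\newcommand{\Ps}{\slashed{P}}
\newcommand{\ls}{\slashed{\ell}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Weak corrections to graviton and photon associated production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the one-loop weak corrections to graviton and photon associated production in the large extra dimensions model, which has so far been predicted with QCD corrections only. The photon transverse momentum $p_T$ is often comparable to $M_W$, so the usual high-energy approximation does not suffice. We derive the one-loop $q\to q\gamma$ splitting amplitude with exact $W$ and $Z$ masses and match it to the massless one-loop amplitudes. The result includes the nonlogarithmic terms and holds for any graviton mass $m$, up to terms of order $M_W^2/(p_T\sqrt{m^2+p_T^2})$. For gravitons of 2 to 6 TeV and $p_T$ of 150 to 500 GeV, the correction in the soft-photon limit ranges from $-4\%$ to $-13\%$. We also bound its effect on the total cross section without further input on parton distributions. At leading power in $p_T/m$, the $K$ factor for six extra dimensions at the 8 TeV LHC falls from 1.097 to at most 1.063.
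\end{abstract}

\maketitle

\section{Introduction}

In the large extra dimensions (LED) model \cite{ADD}, gravity appears weak because it spreads into $n$ compact dimensions, and its fundamental scale $M_D$ may lie in the TeV range. Kaluza-Klein (KK) gravitons $G$ produced at a collider escape detection. A photon recoiling against missing momentum is therefore a direct test of the model, and the CMS Collaboration has searched for it in the full 13 TeV data set \cite{CMS}.

The leading-order (LO) cross section for $pp\to\gamma G$ was obtained in Ref.~\cite{GRW} and the next-to-leading order (NLO) QCD corrections in Ref.~\cite{Gao}. Wang and Li \cite{WangLi} evaluated these corrections with the experimental cuts. They found $K$ factors from about 1.5 for $n=2$ to 1.1 for $n=6$, with scale uncertainties of $\pm8\%$ and $\pm4\%$, respectively. Since then, spin-2 production has been automated at NLO in QCD with parton showers \cite{Das}, and the two-loop amplitude for $G\to q\bar qg$ has been computed \cite{Ahmed}. To our knowledge, NLO QCD is still the best accuracy for $\gamma G$ production. Electroweak corrections are known for the $Z\gamma$ background \cite{ADM}, but not for the signal.

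The KK sum is dominated by masses in the TeV range, where weak Sudakov logarithms are large. General methods give these logarithms \cite{DP} and the accompanying constants \cite{Chiu} when every scale is far above $M_W$. Here that condition fails, because the photon spectrum peaks at the cut, $p_T=150$~GeV in Ref.~\cite{WangLi}. One needs the one-loop amplitude for soft and collinear photon emission with massive bosons in the loop. One-loop splitting amplitudes and soft currents are known for massless gauge bosons \cite{split,CG}, and massive electroweak splitting functions are known at tree level \cite{EWsplit}.

In this work we calculate the missing amplitude, Eq.~(\ref{eq:split}), and use it to obtain the weak correction for all graviton masses, Eq.~(\ref{eq:full}). As in the calculation for $\gamma+\text{jet}$ in Ref.~\cite{KKPS}, the weak correction means all virtual electroweak effects except photon exchange. It is gauge invariant and infrared finite.

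\section{Leading-Order Calculations}

For $q(p)\,\bar q(\bar p)\to\gamma(k)\,G$ we define $s=(p+\bar p)^2$, $t=(p-k)^2$ and $u=(\bar p-k)^2$. Then $s+t+u=m^2$ and $p_T^2=tu/s$, and we write $m_T^2=m^2+p_T^2$. For a quark of charge $Q$, the Born result of Refs.~\cite{GRW,Gao} factorizes as
\begin{equation}
\overline{\sum}|\mathcal M_0|^2=\frac{e^2Q^2}{12\bar M_{\rm Pl}^2}\,
\frac{(m^2s+4tu)\left[(s+t)^2+(s+u)^2\right]}{stu},
\end{equation}
where $\bar M_{\rm Pl}$ is the reduced Planck mass and $e$ is defined in the Thomson limit. If $\sigma_m$ is the hadronic cross section for one mode, the KK sum gives
\begin{equation}\label{eq:KK}
\sigma_n=S_{n-1}\frac{\bar M_{\rm Pl}^2}{M_D^{n+2}}\int dm\,m^{n-1}\sigma_m,
\qquad S_{n-1}=\frac{2\pi^{n/2}}{\Gamma(n/2)}.
\end{equation}

We calculate the relative correction
\begin{equation}
\delta_q=\frac{2\,\re\overline{\sum}\mathcal M_0^*\mathcal M_1}{\overline{\sum}|\mathcal M_0|^2}
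\end{equation}
for massless quarks of the first two generations. By CP invariance it is symmetric in $t$ and $u$, so we take $|t|\le|u|$. For a boson $V=W,Z$ of mass $M$ we use
\begin{equation}
z=1+\frac us,\qquad \zb=1-z,\qquad \tau=\frac{-t}{M^2},\qquad \rho=\zb\tau=\frac{p_T^2}{M^2},
\end{equation}
together with the abbreviations $z_v=1-\zb v$ and $\vb=1-v$.

Let $g$ be the coupling of $V$ to a quark of given chirality, and let $a=g^2/16\pi^2$. After emitting $V$, the quark has charge $Q'=Q-Q_V$. Here $Q_Z=0$ and $Q_W=2T^3$, with $T^3=\pm1/2$ the isospin of the left-handed quark. The two chiralities have equal Born cross sections. Averaged over them, and in units of $\alpha/4\pi$, the quantities $a_W$, $a_Z$ and $a_WQ_W/Q$ become
\begin{equation}
g_W=\frac1{4s_W^2},\qquad
g_Z=\frac{(T^3-Qs_W^2)^2+Q^2s_W^4}{2s_W^2c_W^2},\qquad
g_N=\frac{T^3}{2Qs_W^2},
\end{equation}
where $s_W$ and $c_W$ are the sine and cosine of the weak mixing angle.

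\section{Next-to-Leading Order Calculations}

We use the expansion by regions \cite{BS} and the following one-loop factorization \cite{Chiu}. When all invariants are large compared with $M^2$, an amplitude equals the $\overline{\rm MS}$-subtracted amplitude of the unbroken theory times a low-scale factor that depends only on the external legs. That factor is a sum over the bosons $V$. At $\mu=M$ the term of $V$ is independent of the kinematics, and for each massless quark leg it equals $a(9/4-5\pi^2/12)$.

\subsection{Heavy gravitons}

We first keep the leading power in $|t|/m^2$, with $z$ and $\tau$ arbitrary. This covers all photon rapidities when $p_T\ll m$, because $|t|\le|u|$ then implies $|t|=\mathcal O(p_Tm)$.

In this limit the hard vertex is $q\bar q\to G$ at the scale $zs=m^2-t\simeq m^2$. Its subtracted one-loop correction is $a(-l^2+3l-10+\pi^2/6)$, with $l=\ln(zs/\mu^2)-i\pi$ \cite{FF}. Adding the low-scale factors of the two quarks gives the form factor $a\Phi$, where
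\begin{equation}\label{eq:Phi}
\Phi=-(L-i\pi)^2+3(L-i\pi)-\frac{11}2-\frac{2\pi^2}3,\qquad L=\ln\frac{zs}{M^2}.
\end{equation}

It remains to find the correction to the photon emission. We work in the background-field 't~Hooft--Feynman gauge \cite{BFM}. In this gauge the charge and photon-field counterterms cancel, and there is no $\gamma Z$ mixing on the photon mass shell. Goldstone bosons do not couple to the massless quarks.

Loop momenta that are hard or collinear to $\bar p$ contribute exactly as in the form factor. For the others, the antiquark and the hard vertex act as an eikonal line with vertex $g\bar n^\mu/(\bar n\cdot\ell+i0)$. Here $\bar n=\bar p/(p\cdot\bar p)$, and $\ell$ is the boson momentum flowing into the line. We choose the photon polarization with $\bar n\cdot\varepsilon=0$, so this line does not radiate.

Let $P=p-k$, let $\psi$ be the quark spinor, and let $E=2p\cdot\varepsilon\,\ns\psi$. The hard vertex depends only on the component of the quark line selected by $\ns$. For the two photon helicities one has $\ns\ks\es\psi=\lambda\zb E$, with $\lambda=0$ or $1$. The Dirac equation then gives
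\begin{equation}\label{eq:ids}
\ns\Ps\es\psi=z_\lambda E,\qquad
\ns\Ps\,(2p\cdot\varepsilon)\ks\psi=-tE,\qquad
\ns\Ps\,\Omega\psi=-\lambda\zb\,tE,
\end{equation}
where $\Omega=2p\cdot\varepsilon\,\ks+t\es$. We write each contribution as $-(e/t)E\,c$ times the hard vertex. At tree level $c=Qz_\lambda$. We also define
\begin{equation}
w(y)=\frac{\tau}{1+y\tau},\qquad F(y)=\int_y^1dy'\,\frac{1-y'}{y'}=y-1-\ln y .
\end{equation}
Below, $d=4-2\epsilon$. Single integrals run from 0 to 1, and $\int d\alpha$ runs over Feynman parameters with $\alpha_0+\alpha_1+\alpha_2=1$. There are three classes of diagrams.

\emph{Photon emitted before the loop.} The boson leaves the off-shell quark and ends either on the eikonal line or on the same quark. These two diagrams multiply the tree amplitude by
\begin{equation}
-a\,\Gamma(\epsilon)\int dy\left[\frac{2(1-y)}y+(d-2)(1-y)\right]\left[(1-y)(M^2-yt)\right]^{-\epsilon}.
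\end{equation}
At $t=0$ the first term, including its endpoint singularity, is the corresponding diagram of the form factor. It is already counted in $\Phi$, as are the external-leg factors. The second term at $t=0$ is the quark field constant $\delta Z$. Integrating the $t$-dependent remainder by parts, we obtain
\begin{equation}\label{eq:c1}
c_1=Qz_\lambda\,\Xi,\qquad
\Xi=\delta Z+2a\int dy\,w(y)\left[F(y)+\tfrac12(1-y)^2\right].
\end{equation}

\emph{Photon emitted from the quark in the loop.} We assign $\alpha_0,\alpha_1,\alpha_2$ to the lines with momenta $\ell$, $p-\ell$, $P-\ell$. The loop momentum is shifted to $\ell=\alpha_1p+\alpha_2P$. The denominator is $\Delta=\alpha_0(M^2-\alpha_2t)$, and $x\equiv\bar n\cdot\ell=\alpha_1+z\alpha_2$. Since $\bar n^2=\bar n\cdot\varepsilon=0$, the eikonal denominator can be evaluated at the shifted momentum.

If the boson ends on the eikonal line, the numerator is
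$\ns(\Ps-\ls)\es(\ps-\ls)\ns\psi=2\alpha_0(z_\lambda-x)E$. Hence
\begin{equation}
c_2=-2aQ'\int d\alpha\,w(\alpha_2)\frac{z_\lambda-x}{x}
=-2aQ'\int dy\,w(y)\left[z_\lambda\ln\frac{z_y}{yz}-(1-y)\right].
\end{equation}
If it returns to the quark, $\es$ is replaced by
\begin{equation}
a\int d\alpha\left[\frac{(d-2)^2}{2}\Gamma(\epsilon)\Delta^{-\epsilon}\es
-\frac{2\alpha_0(1-\alpha_2)}{\Delta}\,\Omega\right].
\end{equation}
The first term equals $-\delta Z\,\es$ at $t=0$. With Eq.~(\ref{eq:ids}) we find
\begin{equation}
c_3=-Q'z_\lambda\delta Z-2aQ'\int dy\,w(y)(1-y)^2\left(\tfrac12z_\lambda+\lambda\zb\right).
\end{equation}
The sum of the two diagrams is
\begin{equation}\label{eq:c23}
c_2+c_3=-Q'z_\lambda\Xi+aQ'\left(2z_\lambda A_0+\lambda\zb A_1\right),
\end{equation}
where
\begin{equation}\label{eq:A}
A_0=-\int dy\,w(y)\ln\frac{z_y}z=-\int dv\,\frac{\zb}{z_v}\ln(1+v\tau),\qquad
A_1=2\int dy\,w(y)\,y(1-y).
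\end{equation}

\emph{Photon emitted from the $W$ boson.} The background-field vertex is proportional to
$2\ell\cdot\varepsilon\,g^{\nu\mu}-2k^\nu\varepsilon^\mu+2\varepsilon^\nu k^\mu$, where $\mu$ is the index of the boson leaving the incoming quark. We assign $\alpha_0,\alpha_1,\alpha_2$ to the lines $P-\ell$, $\ell+k$, $\ell$, and put $\alpha_2=(1-\alpha_0)v$. Then
\begin{equation}
\ell=\alpha_0P-\alpha_1k,\qquad \Delta=(1-\alpha_0)(M^2-\alpha_0vt),\qquad x=\alpha_0z_v-\zb\vb .
\end{equation}
If the boson ends on the eikonal line, the numerator is
\begin{equation}
2\ns(\Ps-\ls)(\ell\cdot\varepsilon\,\ns-\zb\es)\psi=2\left[(1-\alpha_0)x-\alpha_2\zb z_\lambda\right]E .
\end{equation}
If it returns to the quark, $\es$ is replaced by
\begin{equation}
a\int d\alpha\left[(d-2)\Gamma(\epsilon)\Delta^{-\epsilon}\es
-\frac{4\alpha_0\alpha_2\,p\cdot\varepsilon\,\ks-2(1-\alpha_0)\Omega}{\Delta}\right],
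\end{equation}
whose first term is again $-\delta Z\,\es$ at $t=0$. The diagram with both ends on the eikonal line vanishes. The two contributions are
\begin{align}
c_4&=-2aQ_V\int d\alpha_0\,dv\,(1-\alpha_0)\,w(\alpha_0v)\left[1-\frac{z_\lambda\zb v}{x+i0}\right],\\
c_5&=-Q_Vz_\lambda\delta Z-2aQ_V\int d\alpha_0\,dv\,(1-\alpha_0)
\left[z_\lambda\ln(1+\alpha_0v\tau)+(\alpha_0v-\lambda\zb)\,w(\alpha_0v)\right].
\end{align}
For a function of $y=\alpha_0v$ alone, the measure $d\alpha_0\,dv\,(1-\alpha_0)$ reduces to $F(y)\,dy$. Using also $\int_y^1F(y')\,dy'+yF(y)=\frac12(1-y)^2$, we get
\begin{equation}\label{eq:c45}
c_4+c_5=-Q_Vz_\lambda\Xi+2aQ_V\left[z_\lambda I-\lambda\zb\int dy\,w(y)\,yF(y)\right].
\end{equation}
The remaining integral follows from partial fractions in $\alpha_0$:
\begin{align}
I&=\zb\int dv\,d\alpha_0\,\frac{(1-\alpha_0)\,v\,w(\alpha_0v)}{x+i0}\nn\\
&=\int\frac{dv}{z_v+\rho v\vb}\left[\frac{z\rho v}{z_v}\left(\ln\frac{z}{\zb\vb}-i\pi\right)-(\zb+\rho v)\ln(1+v\tau)\right].
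\end{align}

We now add Eqs.~(\ref{eq:c1}), (\ref{eq:c23}) and (\ref{eq:c45}). The terms with $\Xi$, which contain all the ultraviolet poles, cancel because $Q=Q'+Q_V$. After eliminating $Q'$, the coefficient of $Q_V$ involves
\begin{equation}\label{eq:N}
N_0\equiv I-A_0=-\int dv\,\frac{\rho v}{z_v}\,\frac{\ln X+i\pi}{1+X},\qquad
X=\frac{\vb(\zb+\rho v)}z,\qquad
N_1=2\int dy\,w(y)\,y\ln y .
\end{equation}
The one-loop helicity amplitudes are therefore
\begin{equation}\label{eq:split}
\frac{\mathcal M_1}{\mathcal M_0}=\sum_{V=W,Z}a_V\left[\Phi+2A_0+\lambda\frac{\zb}zA_1
+\frac{Q_V}Q\left(2N_0+\lambda\frac{\zb}zN_1\right)\right]_{M=M_V}.
\end{equation}
Only $\Phi$ refers to the graviton. The other terms apply to any heavy electroweak singlet produced from a quark and an antiquark of opposite helicity.

The two photon helicities have Born weights $1$ and $z^2$. With $\varphi=z\zb/(1+z^2)$, the leading-power correction is
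\begin{equation}\label{eq:LP}
\delta_q^{\rm LP}=\frac{\alpha}{2\pi}\Big[\sum_{V=W,Z}g_V\,(\re\Phi+\mathcal A)_{M_V}+g_N\,\mathcal N_{M_W}\Big],
\qquad
\mathcal A=2A_0+\varphi A_1,\quad \mathcal N=2\,\re N_0+\varphi N_1 .
\end{equation}

\subsection{Limits and checks}

For a soft photon, $z\to1$ at fixed $\rho$. Then $\mathcal A\to0$, and $\mathcal N$ tends to
\begin{equation}\label{eq:soft}
\mathcal S(\rho)=-\int dv\,\frac{\rho\ln(\rho v\vb)}{1+\rho v\vb}
=\frac1\beta\left[4\Li(1-x_\beta)+\ln^2x_\beta+2\ln\rho\,\ln x_\beta\right],
\end{equation}
where $\beta=\sqrt{1+4/\rho}$ and $x_\beta=(\beta-1)/(\beta+1)$. The closed form follows by factorizing the denominator. It vanishes as $\rho\to0$, as Low's theorem \cite{Low} requires.

For $\rho\gg1$, we may put $X=\rho v\vb/z$ in Eq.~(\ref{eq:N}). The weight $\rho v/[z_v(1+X)]$ is $1/\vb-\zb/z_v$, except near $v=1$, where $1/\vb$ is replaced by $\rho/(z+\rho\vb)$. This gives the limits
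\begin{equation}\label{eq:HE}
\mathcal A_\infty=2\ln z\ln\tau+2\Li(\zb)+\varphi,\qquad
\mathcal N_\infty=-\ln^2\rho+\frac{2\pi^2}3-4\Li(\zb)-2\varphi .
\end{equation}

These limits provide two further checks. First, $\re\Phi+\mathcal A_\infty$ depends on $M$ only through $-L_s^2+3L_s$, where $L_s=\ln(s/M^2)$. Together with $-\ln^2\rho$, this reproduces the mass dependence of the universal logarithms \cite{DP}; compare Eq.~(21) of Ref.~\cite{KKPS}. Second, the dilogarithms and rational terms of $C_F\mathcal A_\infty+\frac12C_A\mathcal N_\infty$ combine to $(C_F-C_A)[2\Li(\zb)+\varphi]$. This agrees with the massless spacelike splitting amplitude \cite{split}.

\subsection{Arbitrary graviton mass}

Beyond leading power we need the massless one-loop amplitudes. For $q\bar q\to gG$ in QCD, with ultraviolet and infrared poles minimally subtracted, we write the relative virtual correction as
\begin{equation}\label{eq:h}
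\frac{\alpha_s}{2\pi}\left[C_F\left(-\ln^2\frac s{\mu^2}+3\ln\frac s{\mu^2}+h_F\right)
+\frac{C_A}2\left(-\ln^2\frac{p_T^2}{\mu^2}+h_A\right)+T_Fn_f\,h_f\right].
\end{equation}
This defines three $\mu$-independent functions of $t/s$ and $u/s$, which we take from the literature. They follow from the $C_F$, $C_A$ and $n_f$ coefficients in Appendix~B of Ref.~\cite{Ahmed}. One restores the finite part of the subtraction operator in Eq.~(2.15) of that paper and continues to $s>0$, $t,u<0$. The function $h_F$ also describes the virtual correction of Ref.~\cite{Gao}. The electroweak theory requires one more function, $h_s$, the analog of $h_f$ for a complex scalar. We calculate it in the Appendix.

In the unbroken theory the photon is emitted as $W^3$ or $B$. These carry the fractions $T^3/Q$ and $Y/Q$ of the Born amplitude, where $T^3$ and $Y$ refer to the chirality considered. The group factors in Eq.~(\ref{eq:h}) translate as follows.
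\begin{enumerate}
\item The factor $C_F$ becomes the electroweak Casimir operator. Removing photon exchange and averaging over chirality leaves $g_W+g_Z$.
\item The factor $C_A/2$ is 1 for $W^3$ and 0 for $B$, which gives $g_N$.
\item A Weyl fermion counts as half a Dirac fermion. Closed loops therefore give $3h_f+h_s/2$ for $W^3$ and $5h_f+h_s/2$ for $B$. Their weights are $g_N$ and $g_Y=(2Q-T^3)/(2Qc_W^2)$.
\end{enumerate}
Mixed $W^3B$ loops vanish because ${\rm Tr}\,T^3Y=0$. Parity-odd terms drop out of the spin sum because only three momenta are independent.

When $p_T\gg M$, the factorization stated at the start of this section applies. We set $\mu=M_V$ in the term of each boson and add the low-scale constants. The coefficient of $g_V$ is then $-L_s^2+3L_s+h_F+9/2-5\pi^2/6$. The coefficient of $g_N$ is $-\ln^2\rho+h_A+c_\gamma$, with a constant $c_\gamma$. Closed loops add no constant, because the charge and field renormalizations cancel.

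The soft limit fixes $c_\gamma$. The one-loop soft current \cite{CG} multiplies the tree current by
\begin{equation}
-\frac{\alpha_sC_A}{4\pi\epsilon^2}\left(1+\frac{\pi^2\epsilon^2}{12}\right)\left[\frac{\mu^2(-s-i0)}{tu}\right]^{\epsilon}+\mathcal O(\epsilon),
\end{equation}
so $h_A\to5\pi^2/6$. Comparison with Eq.~(\ref{eq:HE}) at $z=1$ gives $c_\gamma=-\pi^2/6$.

Finally, we restore the mass dependence by adding $\mathcal A-\mathcal A_\infty$ and $\mathcal N-\mathcal N_\infty$. The result is
\begin{equation}\label{eq:full}
\delta_q=\delta_q^{\rm LP}+\frac\alpha{2\pi}\left[(g_W+g_Z)(h_F-h_F^c)
+g_N\left(h_A-h_A^c+3h_f+\frac{h_s}2\right)+g_Y\left(5h_f+\frac{h_s}2\right)\right],
\end{equation}
where the collinear limits of $h_F$ and $h_A$ are
\begin{align}
h_F^c&=-10+\frac{7\pi^2}6-\ln^2z+3\ln z+2\ln z\ln\frac{-t}s+2\Li(\zb)+\varphi,\nn\\
h_A^c&=\frac{5\pi^2}6-4\Li(\zb)-2\varphi .
\end{align}
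The bracket in Eq.~(\ref{eq:full}) does not depend on $M_W$ or $M_Z$, and it vanishes as $p_T/m\to0$. Thus $\delta_q^{\rm LP}$ contains all the Sudakov logarithms, even for light modes.

The accuracy of Eq.~(\ref{eq:full}) follows from power counting. The mass corrections are of order $M^2/p_T^2$ at most, and we have kept them exactly at leading power in $|t|/zs$. Up to logarithms and the factor $\alpha/2\pi$, the omitted terms are of order
\begin{equation}
\frac{M^2}{p_T^2}\,\frac{|t|}{zs}=\frac{M^2}{zs}+\frac{M^2}{|u|}\le\frac{2M^2}{p_Tm_T}.
\end{equation}
Here we used $zs\ge m_T^2$ and $|u|\ge p_T\sqrt s\ge p_Tm_T$. The top-quark mass in closed loops adds terms of order $m_t^2/s$. For $p_T=150$~GeV and $m=2$~TeV, the parameter $M_W^2/(p_Tm_T)$ is 0.02, whereas $M_W^2/p_T^2$ is 0.29.

\section{Numerical Results and Discussion}

All numbers below are evaluations of the closed formulas above, or arithmetic on the cross sections of Ref.~\cite{WangLi}. We have not integrated over parton distribution functions (PDFs).

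We take $M_W=80.4$~GeV, $M_Z=91.19$~GeV and $s_W^2=1-M_W^2/M_Z^2$, and we use $\alpha=1/132.3$ in the loop factor. Then $g_W=1.123$, while $(g_Z,g_N)$ is $(0.421,1.684)$ for up-type quarks and $(0.540,3.369)$ for down-type quarks.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|cc|cc|cc}
\hline\hline
$p_T$ [GeV]&$\mathcal S(\rho)$&$\frac{2\pi^2}3-\ln^2\rho$&\multicolumn{2}{c|}{$m=2$ TeV}&\multicolumn{2}{c|}{$m=4$ TeV}&\multicolumn{2}{c}{$m=6$ TeV}\\
&&&$\delta_u$&$\delta_d$&$\delta_u$&$\delta_d$&$\delta_u$&$\delta_d$\\
\hline
150&$2.05$&$5.02$&$-4.0$&$-3.9$&$-6.8$&$-6.9$&$-8.8$&$-9.1$\\
300&$-1.16$&$-0.36$&$-4.6$&$-5.2$&$-7.5$&$-8.2$&$-9.5$&$-10.4$\\
500&$-6.90$&$-6.78$&&&$-8.6$&$-10.6$&$-10.6$&$-12.7$\\
\hline\hline
\end{tabular}
\caption{The weak correction in percent in the soft-photon limit, $z\to1$ and $zs\to m^2$. The function $\mathcal S$ and its high-energy approximation are also shown. We omit the point where the photon is not soft.}
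\label{tab:point}
\end{table}

Table~\ref{tab:point} shows the correction for individual modes. It is negative and grows in size with both $m$ and $p_T$. At $p_T=150$~GeV, the high-energy approximation would overestimate $\delta_u$ by 0.6 and $\delta_d$ by 1.2 percentage points. For a 2 TeV graviton, these errors are about 15\% and 30\% of the correction.

We next turn to the total cross section. Its relative shift is the LO average $\langle\delta\rangle_n$ over modes, kinematics and flavors. This average is independent of $M_D$, and the $K$ factor becomes $K=K_{\rm QCD}+\langle\delta\rangle_n$. We bound $\langle\delta^{\rm LP}\rangle_n$ from above in three steps.

First, $\mathcal A\le0$. This follows from Eq.~(\ref{eq:A}), since $\ln(z_y/z)\ge\zb(1-y)$ and $\varphi\le\zb/2$.

Second, $\mathcal N\le\exp(1)$. To see this, note that $N_1\le0$. Put $R=\rho/z$ and $f(X)=\max(-\ln X,0)$. Since $z_v\ge z$ and $X\ge Rv\vb$, Eq.~(\ref{eq:N}) gives
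\begin{equation}
\mathcal N\le2R\int dv\,v\,f(Rv\vb)=R\int dv\,f(Rv\vb).
\end{equation}
For $R\le4$ the right-hand side is $R(2-\ln R)\le\exp(1)$. For $R\ge4$ it is $-2\int_0^1dX\,\ln X/\sqrt{1-4X/R}$, which decreases with $R$.

We have $\re\Phi=-L^2+3L-11/2+\pi^2/3\le0.04$. The first two steps therefore give, for either flavor,
\begin{equation}\label{eq:U}
\delta_q^{\rm LP}\le U(zs)\equiv\frac\alpha{2\pi}\left[g_W\,\re\Phi_{M_W}+g_Z^{u}\,\re\Phi_{M_Z}+9.17\right],
\end{equation}
where the constant exceeds $g_N^d\exp(1)+0.04\,(g_Z^d-g_Z^u)$.

Third, we use the dependence on $n$. The cuts and scales of Ref.~\cite{WangLi} do not depend on $n$. By Eq.~(\ref{eq:KK}), the numbers $\mu_n=\sigma_n^{\rm LO}M_D^{n+2}/S_{n-1}$ are then successive moments of one positive mass distribution. In particular,
\begin{equation}
\langle1/m\rangle_n=1/\bar m_n,\qquad \bar m_n=\mu_n/\mu_{n-1}.
\end{equation}
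Jensen's inequality gives $\langle\ln zs\rangle_n\ge\langle\ln m^2\rangle_n\ge\ln\bar m_n^2$. The function $U$ is concave in $\ln zs$, and it decreases for $\sqrt{zs}>0.2$~TeV. A second use of Jensen's inequality yields
\begin{equation}\label{eq:bound}
\langle\delta^{\rm LP}\rangle_n\le U(\bar m_n^2).
\end{equation}
The moments also show that modes lighter than $m_0$ supply at most a fraction $m_0^{n-2}\mu_2/\mu_n$ of the cross section.

For $p_T>150$~GeV and $M_D=1$~TeV, the LO cross sections of Ref.~\cite{WangLi} for $n=2,\dots,6$ are 101.3, 172.0, 323.6, 652.3 and 1377.7~fb at 7 TeV. At 8 TeV they are 161.6, 311.3, 667.0, 1532.7 and 3694.6~fb. The resulting bounds are listed in Table~\ref{tab:total}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
Energy&$n$&$\bar m_n$ [TeV]&Fraction with $m<0.5$ TeV&$\langle\delta^{\rm LP}\rangle_n$ [\%]&$K_{\rm QCD}$&$K_{\rm QCD}+\langle\delta^{\rm LP}\rangle_n$\\
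\hline
7 TeV&4&1.198&$\le0.25$&$\le-1.6$&1.185&$\le1.170$\\
&5&1.512&$\le0.09$&$\le-2.3$&1.134&$\le1.111$\\
&6&1.793&$\le0.03$&$\le-2.8$&1.109&$\le1.081$\\
\hline
8 TeV&4&1.364&$\le0.20$&$\le-2.0$&1.176&$\le1.156$\\
&5&1.723&$\le0.06$&$\le-2.7$&1.122&$\le1.095$\\
&6&2.046&$\le0.02$&$\le-3.3$&1.097&$\le1.063$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the leading-power weak correction and on the $K$ factor, for the setup of Ref.~\cite{WangLi}. The values of $K_{\rm QCD}$ are computed from the cross sections given there.}
\label{tab:total}
\end{table}

For $n=6$ at 8 TeV, the leading-power weak correction removes at least a third of the QCD enhancement. It is comparable to the $\pm4\%$ scale uncertainty, which does not account for it. The bound is conservative, since it drops the negative term $\mathcal A$ and assumes the least favorable flavor and $p_T$.

The bounds apply to $\delta^{\rm LP}$ and do not include the bracket in Eq.~(\ref{eq:full}). That term has no Sudakov enhancement and is suppressed by $p_T/m$, which is about 0.1 for typical events at $n=5$ and 6. For $n=2$ and 3, light modes matter more, and a reliable total requires integrating Eq.~(\ref{eq:full}) with PDFs.

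Table~\ref{tab:total} also shows that $\bar m_n$ grows almost in proportion to the collider energy. Extrapolating gives $\bar m_6\approx3.3$~TeV at 13 TeV, for which Table~\ref{tab:point} suggests a correction of about $-7\%$. This figure is only an estimate. Since Eq.~(\ref{eq:full}) is a weight for each Born event, it can be used with any cuts, including a truncation at $s\sim M_D^2$ where the effective theory ceases to apply.

\section{Conclusion}

We have extended the predictions for $pp\to\gamma G$ in the LED model beyond NLO QCD by calculating the one-loop weak corrections. The main new ingredient is the $q\to q\gamma$ splitting amplitude with exact $W$ and $Z$ masses. Matching it to the massless amplitudes gives the correction for every KK mode, up to terms of order $M_W^2/(p_Tm_T)$. The correction lowers the production rate of multi-TeV gravitons by about 4\% to 13\%. At leading power it lowers the total cross section for $n=6$ at the 8 TeV LHC by at least 3.3\% of its LO value. Photonic corrections, real $W$ and $Z$ emission, and QCD corrections beyond NLO are separate contributions that we have not calculated.

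\appendix
\section{The scalar loop}

The Higgs doublet enters only through the diagram in which the quark current $J$ creates a gauge boson of momentum $p_s=p+\bar p$, which then turns into $\gamma G$. We take the graviton polarization to be $\eta^\mu\eta^\nu$, with $\eta$ null and orthogonal to the graviton momentum. Such tensors span the five spin states. For any vector $b$ we write $b^+=\eta\cdot b$.

Gauge invariance lets us choose $\varepsilon^+=0$ and replace $J$ by $J'=J-p_sJ^+/k^+$. The graviton vertex is then $2(\ell^+)^2$ for a scalar of momentum $\ell$, and $-2(k^+)^2J'\cdot\varepsilon$ for the gauge bosons. Diagrams in which the graviton attaches to a gauge vertex of the scalar, or to a loop closed by the seagull vertex, vanish.

For a complex scalar of unit charge, the triangle and the self-energy add to $J'\cdot\varepsilon$ the following expression, in units of $g^2/16\pi^2$:
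\begin{equation}\label{eq:tri}
J'\cdot\varepsilon\,\Gamma(\epsilon)\left[4\int d\alpha\,\alpha_0^2\Delta^{-\epsilon}
-\int dy\,(1-2y)^2\left[-y(1-y)s\right]^{-\epsilon}\right]
-2\int d\alpha\,\alpha_0^2\,\frac{H}{\Delta}.
\end{equation}
Here $\alpha_0$ belongs to the propagator opposite the graviton, and
\begin{equation}
\Delta=-\alpha_1(\alpha_0s+\alpha_2m^2),\qquad
H=2\alpha_1\,\varepsilon\cdot p_s\left[2\alpha_2J\cdot k+\left((\alpha_0-\alpha_1)s+\alpha_2m^2\right)\frac{J^+}{k^+}\right].
\end{equation}
The poles in Eq.~(\ref{eq:tri}) cancel. We define $r=m^2/s$, $\bar r=1-r$, $\xi=p_T^2/s$, and
\begin{equation}
\omega_j=\int\frac{v^j\,dv}{r+\bar rv},\qquad
T_1=\frac{(k^+)^2J\cdot\varepsilon}{s},\qquad
T_2=\frac{k^+J^+\,\varepsilon\cdot p_s}{s},\qquad
T_3=\frac{(k^+)^2\,\varepsilon\cdot p_s\,J\cdot k}{s^2}.
\end{equation}
In this normalization the $s$-channel Born diagram is $T_1-T_2$. Substituting $\alpha_0=(1-\alpha_1)v$ and using $r\omega_2+\bar r\omega_3=1/3$, we find that its correction is
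\begin{equation}\label{eq:T}
-\frac r3\,\omega_2T_1+\frac13(1-\bar r\omega_2)T_2+2(\omega_2-\omega_3)T_3 .
\end{equation}

For the spin sum we use outgoing momenta, with $J^\mu=\langle1|\gamma^\mu|2]$ and a photon $3$ of positive helicity. We set $t=s_{13}$, $u=s_{23}$, $q=p_1+p_2+p_3$ and $\eta^\mu=\langle\chi|\gamma^\mu\slashed q|\chi\rangle$. The Born diagrams sum to
\begin{equation}
\mathcal B=\sqrt2\,m^4\frac{\langle1\chi\rangle^3\langle2\chi\rangle}{\langle12\rangle\langle23\rangle\langle31\rangle}.
\end{equation}
Summing over graviton spins contracts each spinor $\chi$ with a conjugate spinor through $\slashed q$. The interference of any quartic form in $\chi$ with $\mathcal B$ is therefore proportional to its term linear in $\kappa$ at $|\chi\rangle=\slashed q\,(|1]+\kappa\,|2]\,[13]/[23])$. With $C=s+t+\kappa t$, and up to a common factor, this substitution gives
\begin{align}
\mathcal B&\to C^3\left[1+\kappa(s+u)/u\right],&
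T_1&\to-t\,C\,(u-\kappa t)(1+\kappa)^2,\nn\\
T_2&\to-m^2t\,C\,(1+\kappa)^2,&
T_3&\to\tfrac12\,r\,t^2(u-\kappa t)(1+\kappa)^3 .
\end{align}
The other photon helicity follows from $t\leftrightarrow u$, and the two Born weights are $(s+t)^2$ and $(s+u)^2$. Divided by the squared Born amplitude, the interferences of $T_1$, $T_2$ and $T_3$ are
\begin{equation}
\frac{\xi}{(r+4\xi)(1+r^2-2\xi)}\times
\left\{\bar r(2-r)-8\xi,\quad -r(1+3r),\quad \tfrac12r(8\xi-\bar r^2)\right\}.
\end{equation}
Inserting these in Eq.~(\ref{eq:T}), we obtain
\begin{equation}
h_s=\frac{4r\xi}{3}\,\frac{2\xi(4\omega_2-3\omega_3)-r-\bar r^2\omega_2}{(r+4\xi)(1+r^2-2\xi)} .
\end{equation}

\end{document}
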